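\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm,width=15.7cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\DAL}{D_{\rm AL}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[Matrix resolvents and all Ablowitz--Ladik symmetries]{Tau-functions for all symmetries of the Ablowitz--Ladik hierarchy: matrix resolvents and the resolved conifold}
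\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the symmetries of the Ablowitz--Ladik equation that are power series in the lattice step, and give a Lax pair for each of them.
We extend the Cafasso--Yang formula for logarithmic derivatives of tau-functions to all these symmetries, including the logarithmic flows.
As an application, we prove Brini's conjecture on the Gromov--Witten invariants of the resolved conifold, in all genera and with all descendants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Ablowitz--Ladik (AL) equation \cite{AL} is an integrable lattice version of the nonlinear Schr\"odinger equation. Its hierarchy consists of a positive and a negative sequence of flows, but geometric applications need more flows than these. Liu, Wang and Zhang \cite{LWZ} added two sequences of logarithmic flows, and left open their representation in terms of the Lax operator. Further flows occur in Brini's conjecture \cite[Conjecture~1.2]{Brini}, which says that the descendant partition function of the resolved conifold with the anti-diagonal action is an AL tau-function. Brini proved it in genus at most one. All-genus results are known for a melting crystal model \cite{T} and for primary invariants \cite{AS}. Xiong, Yu and Zhou \cite{XYZ} have recently described this theory by topological recursion, and have proved the relation with $\PP^1$ conjectured in \cite{LYZZ}. Together with \cite{LQZ,LWZ}, their work suggests a route to Brini's conjecture through the Toda hierarchy, but we know of no earlier proof of the full statement.

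Cafasso and Yang \cite[Theorem~1]{CY} expressed the logarithmic derivatives of any AL tau-function along the positive and negative flows through two formal matrix resolvents, following the method of \cite{BDY,DY,Y}. We prove such a formula for \emph{every} flow that commutes with the AL equation, and deduce Brini's conjecture from it. As in \cite{Brini,LWZ}, flows are formal power series in the lattice step~$\e$.

We first set up the algebra. Let $M$ be a small ball in $\{(P,Q)\in\CC^2 : PQ(Q-P)\neq0\}$. The roots $u_1,u_2$ of
\[
\Delta(\la):=(\la+P)^2-4\la Q
\]
are coordinates on $M$, and we write $\p_i=\p/\p u_i$. Let $\B$ be the ring of polynomials in the jet variables $u_{i,m}$, $m\geq1$, with coefficients holomorphic on $M$. It is graded by $\deg u_{i,m}=m$, and we put $u_{i,0}=u_i$. A derivation of $\B[[\e]]$ is \emph{admissible} if it has the form $\sum_{i,m}\p^m(Y_i)\,\p/\p u_{i,m}$, where $\p=\sum_{i,m} u_{i,m+1}\,\p/\p u_{i,m}$. Put $\Lambda=e^{\e\p}$ and $f^\pm=\Lambda^{\pm1}f$.

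The variables of \cite{CY} are related to ours by $P=r_n/r_{n-1}$ and $Q=P(1-q_{n-1}r_{n-1})$. The Lax matrix and the first positive flow become
\[
U(\la)=\begin{pmatrix}\la+P&-Q\\ \la&0\end{pmatrix},\qquad
\begin{aligned}
\e\DAL P&=P\,(Q^+-Q),\\
\e\DAL Q&=Q\,(Q^+-Q^--P+P^-).
\end{aligned}
\]

\begin{defi}
A \emph{symmetry} is an admissible derivation commuting with $\DAL$.
\end{defi}

Put $y=y(\la)=\sqrt{\Delta(\la)}$ and $\mathcal M=y^{-1}\B[\la,\Delta^{-1}]$. Derivations of $\B$ act on $\mathcal M$ with $\la$ fixed. Let $\HH\subset\mathcal M$ consist of the elements that are $O(\la^{-2})$ at infinity. It is stable under $\p_1,\p_2$. By partial fractions, it is a free $\B$-module with basis
\[
\p_i^{\,j}\,y^{-1}=\frac{(2j-1)!!}{2^j\,(\la-u_i)^j\,y},\qquad i=1,2,\quad j\geq1 .
\]

\begin{lemma}\label{lemS}
There is a unique matrix $S\in{\rm Mat}(2,\mathcal M[[\e]])$ such that
\beq\label{eqS}
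S^+U=US,\qquad S^2=\tfrac14 I,\qquad S|_{\e=0}=y^{-1}\bigl(U-\tfrac12(\la+P)I\bigr).
\eeq
Its coefficient of $\e^m$ has degree $m$, and it has the form
\beq\label{formS}
S=\begin{pmatrix}a&-Qb^+\\ \la b&-a\end{pmatrix},\qquad
a-\frac{\la+P}{2y}\in\e\la\HH[[\e]],\qquad b-\frac1y\in\e\HH[[\e]].
\eeq
\end{lemma}

We call $R=\frac12I+S$ the \emph{global resolvent}. Up to a gauge transformation, the two resolvents of \cite{CY} are its expansions at two points of the curve $y^2=\Delta$. For $k\geq2$ put
\beq\label{defW}
W_k(\la_1,\dots,\la_k):=-\sum_{\sigma\in S_k/C_k}
\frac{\tr\bigl(R(\la_{\sigma(1)})\cdots R(\la_{\sigma(k)})\bigr)}{\prod_{j=1}^k(\la_{\sigma(j)}-\la_{\sigma(j+1)})}
-\frac{\delta_{k,2}}{2(\la_1-\la_2)^2},
\eeq
where the sum is over cyclic orders and $\sigma(k+1)=\sigma(1)$. Put $B:=W_2|_{\e=0}$. The \emph{loop operator} is the admissible derivation $\nabla(\mu)$, with values in $\HH[[\e]]$, given by
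\beq\label{defnabla}
\e\nabla(\mu)\log P=(\Lambda-1)\frac{a(\mu)}{\mu},\qquad \e\nabla(\mu)\log Q=(\Lambda-1)\,b(\mu).
\eeq

\begin{lemma}\label{lemnabla}
Let $V(\la,\mu)=\dfrac{S(\mu)}{\mu-\la}+b(\mu)\begin{pmatrix}0&0\\-1&1\end{pmatrix}$. Then
\begin{gather}
\e\nabla(\mu)U(\la)=V^+U(\la)-U(\la)V,\qquad \e\nabla(\mu)S(\la)=[V,S(\la)],\label{zc}\\
\e\nabla(\la_{k+1})W_k=W_{k+1},\qquad k\geq2.\label{recW}
\end{gather}
\end{lemma}

The flows of \cite{CY} are Laurent coefficients of $\nabla$. To obtain all flows we apply more general linear functionals. Let $\E$ be the space of holomorphic solutions on $M$, modulo constants, of the Euler--Poisson--Darboux equation
\beq\label{EPD}
2(u_1-u_2)\,\p_1\p_2\phi=\p_1\phi-\p_2\phi .
\eeq

\begin{defi}
For $\phi\in\E$, let $\langle\phi,\cdot\,\rangle:\HH\to\B$ be the $\B$-linear map with $\langle\phi,\p_i^{\,j}y^{-1}\rangle=\p_i^{\,j}\phi$ for $j\geq 1$. Put $D_\phi:=\langle\phi,\nabla\rangle$.
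\end{defi}

\begin{prop}\label{propsym}
The derivations $D_\phi$ commute with each other, and
\beq\label{disp}
D_\phi u_i=(u_i+P)\,\p_i\phi\;u_{i,1}+O(\e).
\eeq
We have $\DAL=D_{2Q-P}$ and $\p=D_{\log Q}$. Every symmetry can be written uniquely as $\sum_{m\geq0}\e^mD_{\phi_m}$ with $\phi_m\in\E$.
\end{prop}

Each of these flows has a Lax pair. Define $K$ and $V^\circ$ by
\[
K=\frac{y(\la)}{(\mu-\la)\,y(\mu)},\qquad V(\la,\mu)=K\,S(\la)+\frac{I}{2y(\mu)}+V^\circ(\la,\mu).
\]

\begin{prop}\label{propLax}
Let $\la\notin u_1(M)\cup u_2(M)$ and $\phi\in\E$. As functions of $\mu$, the entries of $V^\circ$ lie in $\HH[[\e]]$. The equations $\p_iK_\phi=-y(\la)\,\p_i\phi/(\la-u_i)$, $i=1,2$, are compatible, and
\[
\e D_\phi U=V_\phi^+U-UV_\phi,\qquad V_\phi:=K_\phi\,S(\la)+\tfrac12\phi I+\langle\phi,V^\circ(\la,\cdot)\rangle .
\]
\end{prop}

We turn to tau-structures in the sense of \cite{DZ}. Put $\phi_*=2Q-P$.

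\begin{defi}\label{deftau}
Let $\E'\subseteq\E$ be a subspace containing $\phi_*$. A \emph{tau-structure} on $\E'$ is a symmetric bilinear map $(\phi,\psi)\mapsto\Omega_{\phi,\psi}\in\B[[\e]]$ such that $D_\chi\Omega_{\phi,\psi}$ is symmetric in $\phi,\psi,\chi\in\E'$ and $\Omega_{\phi_*,\phi_*}-Q(Q^--P^-)\in\CC[[\e]]$. We write $\Omega_{\phi_1,\dots,\phi_k}=D_{\phi_k}\cdots D_{\phi_3}\Omega_{\phi_1,\phi_2}$.
\end{defi}

Here $Q(Q^--P^-)$ is the polynomial $\Omega_{+,1;+,1}$ of \cite{CY}. We can now state our main result.

\begin{theorem}\label{main}
There exists a tau-structure on the whole of $\E$. On any subspace containing $\phi_*$, a tau-structure is unique up to adding a bilinear form with values in $\CC[[\e]]$. For every $k\geq3$ we have $W_k\in\HH^{\otimes k}[[\e]]$ and
\beq\label{mainid}
\e^{k-2}\,\Omega_{\phi_1,\dots,\phi_k}=-\Biggl\langle\phi_1\otimes\dots\otimes\phi_k,\ \sum_{\sigma\in S_k/C_k}
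\frac{\tr\bigl(R(\la_{\sigma(1)})\cdots R(\la_{\sigma(k)})\bigr)}{\prod_{j=1}^k(\la_{\sigma(j)}-\la_{\sigma(j+1)})}\Biggr\rangle .
\eeq
For $k=2$ we have $W_2-B\in\HH^{\otimes2}[[\e]]$ and, up to a constant,
\beq\label{two}
\Omega_{\phi,\psi}=\Omega^{[0]}_{\phi,\psi}+\langle\phi\otimes\psi,W_2-B\rangle,\qquad
d\Omega^{[0]}_{\phi,\psi}=\frac{u_1-u_2}2\bigl(\p_1\phi\,\p_1\psi\,du_1-\p_2\phi\,\p_2\psi\,du_2\bigr).
\eeq
Moreover,
\beq\label{QP}
(\Lambda-2+\Lambda^{-1})\,\Omega_{\phi,\psi}=\e^2D_\phi D_\psi\log(Q/P).
\eeq
\end{theorem}

Let $(P,Q)$ solve a family of flows $\p/\p t_j=D_{\phi_j}$, where $t_0=x$ and $\phi_0=\log Q$. A \emph{tau-function} of this solution is a function $\tau$ with $\e^2\p_{t_i}\p_{t_j}\log\tau=\Omega_{\phi_i,\phi_j}$ for some tau-structure on $\E$. The right-hand side of \eqref{mainid} then equals $\e^k\p_{t_1}\cdots\p_{t_k}\log\tau$.

When the $\phi_j$ are Laurent coefficients of $1/y$, formula \eqref{mainid} is the main theorem of \cite{CY}. Other choices give the whole extended hierarchy of \cite{LWZ}. Both cases are explained in Section~\ref{sec3}. By Proposition~\ref{propsym}, there is no larger class of symmetries to consider.

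Now let $\X$ be the total space of $\mathcal O(-1)\oplus\mathcal O(-1)\to\PP^1$, with $\CC^*$ acting on the fibres with weights $(1,-1)$. Set the equivariant parameter and the Novikov variable to $1$. Let $\omega\in H^2(\PP^1)$ be the point class, and let $\mathcal F_g$ be the genus $g$ descendant potential of $\X$, in the variables $t^{\gamma,p}$ with $\gamma\in\{1,\omega\}$, $p\geq0$. Put
\[
Z=\exp\sum_{g\geq0}(-\e^2)^{g-1}\mathcal F_g,\qquad
\phi_{\gamma,p}=-\Bigl(\frac{\p}{\p t^{1,0}}+\frac{\p}{\p t^{\omega,0}}\Bigr)\frac{\p\mathcal F_0}{\p t^{\gamma,p}}\bigg|_{t^{\delta,q}=0\ (q\geq1)} .
\]
We regard $\phi_{\gamma,p}$ as a function of $P=-\exp(t^{1,0})$ and $Q=P\exp(t^{\omega,0})$.

\begin{theorem}[Brini's conjecture]\label{thmGW}
The functions $\phi_{\gamma,p}$ solve \eqref{EPD}, and $\phi_{1,0}=\log Q$ in $\E$. Fix $t$ with $|e^t|<1$. Let $(P,Q)$ be the formal solution of the flows $\p/\p t^{\gamma,p}=D_{\phi_{\gamma,p}}$, with $x=t^{1,0}$, whose value at $t^{\omega,0}=t$, $t^{\gamma,p}=0$ $(p\geq1)$ is
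\beq\label{init}
P=-e^{x+\e/2},\qquad Q=-e^{x+t+\e/2}.
\eeq
Then $Z$ is a tau-function of this solution, and $Q/P=Z(x+\e)\,Z(x-\e)/Z(x)^2$.
\end{theorem}

Several ideas used below come from earlier work. Deformations of dispersionless AL symmetries were computed to low order in \cite{Brini} by the method of \cite{Du}. The use of $\e$-expansions of resolvents to solve loop equations goes back to \cite{BE,BBE}; for $\PP^1$ see \cite{Ma}, and see \cite{DYZ} for explicit resolvents. Linear functionals similar to $\langle\phi,\cdot\,\rangle$ extract descendant invariants from topological recursion in \cite{BN,XYZ}.

Section~\ref{sec2} contains the proofs of the two lemmas and the two propositions above. Theorem~\ref{main} is proved in Section~\ref{sec3}. In Section~\ref{sec4} we prove Theorem~\ref{thmGW} and obtain explicit generating series for the invariants of~$\X$.

\section{The global resolvent and the AL symmetries}\label{sec2}

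Throughout, $\{i,l\}=\{1,2\}$, a prime denotes $\p/\p\la$, and $c_i:=(u_i+P)/2$. From $u_1u_2=P^2$ and $u_1+u_2=4Q-2P$ we get $c_1+c_2=2Q$, $c_1c_2=PQ$, $c_i^2=Qu_i$, and
\beq\label{ids}
\p_i\log P=\frac1{2u_i},\qquad \p_i\log Q=\frac1{2c_i},\qquad \p_lc_i=\frac{c_i}{4c_l},\qquad
\p_i\frac{\la+P}{2\la y}=\frac{c_i}{u_i}\,\p_i\frac1y .
\eeq
Note also that $\p_ic_i=\frac12+\frac{P}{4u_i}$ does not vanish identically.

The function $1/y$ solves \eqref{EPD}. That equation and its derivatives express $\p_l\p_i^{\,j}\phi$ as a combination of pure derivatives of $\phi$, with coefficients that do not depend on the solution. Therefore \emph{$\langle\phi,\cdot\,\rangle$ commutes with $\p_1,\p_2$, and hence with every admissible derivation}. We use this fact repeatedly.

\begin{proof}[Proof of Lemma~\ref{lemS}]
For $S$ of the form \eqref{formS}, the first two equations of \eqref{eqS} say that
\begin{gather}
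a+a^+=(\la+P)\,b^+,\qquad a^2=\tfrac14+\la Q\,b\,b^+,\label{ab}\\
(\la+P)(a^+-a)=\la\,(Q^+b^{++}-Qb).\label{ab2}
\end{gather}
Equation \eqref{ab2} follows from \eqref{ab}: apply $\Lambda-1$ to the quadratic relation and divide by $b^+$. Write $a=\sum\e^ma_m$ and $b=\sum\e^mb_m$, with $a_0=(\la+P)/(2y)$ and $b_0=1/y$. For $m\geq1$, the coefficient of $\e^m$ in \eqref{ab} reads
\[
2a_m-(\la+P)b_m=E,\qquad (\la+P)a_m-2\la Qb_m=F,
\]
where $E$ and $F$ have degree $m$ and involve only earlier coefficients. Thus
\[
\Delta\,a_m=(\la+P)F-2\la QE,\qquad \Delta\,b_m=2F-(\la+P)E .
\]
By \eqref{ids}, $\p a_0\in\la\HH$ and $\p b_0\in\HH$. Suppose that $a_j\in\la\HH$ and $b_j\in\HH$ for $0<j<m$. Then $E\in\mathcal M$ is $O(\la^{-1})$ and $F\in\la\HH$. Hence $a_m\in\la\HH$ and $b_m\in\HH$, which proves existence.

For uniqueness we use the following observation (compare \cite{Y}).
\begin{itemize}
\item[$(*)$] If $Y^+U=UY$ and the lowest $\e$-coefficient of $Y$ anticommutes with $S|_{\e=0}$, then $Y=0$.
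\end{itemize}
Indeed, that coefficient commutes with $U$, so it also commutes with the invertible matrix $S|_{\e=0}$. If $\tilde S$ is a second solution of \eqref{eqS}, then $Y=S-\tilde S$ satisfies $SY+Y\tilde S=0$, and $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemnabla}]
Write $U(\la)=U(\mu)+(\la-\mu)U'$ and use \eqref{eqS}. With $a,b$ evaluated at $\mu$, we find
\[
V^+U(\la)-U(\la)V=\begin{pmatrix}a-a^++Q^+b^{++}-Qb&-Q(b^+-b)\\ a+a^+-(\mu+P)b^+&0\end{pmatrix}.
\]
By \eqref{ab}, \eqref{ab2} and \eqref{defnabla}, this is $\e\nabla(\mu)U(\la)$. Now apply $\e\nabla(\mu)$ to \eqref{eqS}. The matrix $Y=\e\nabla(\mu)S-[V,S]$ satisfies $Y^+U=UY$ and $YS+SY=0$, so it vanishes by $(*)$.

To prove \eqref{recW}, put $\mu=\la_{k+1}$. The second summand of $V$ is independent of $\la$, so it does not contribute to the variation of a trace. The first summand inserts $R(\mu)$ between each pair of cyclic neighbours $R(\la)$, $R(\nu)$, with the factor
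\[
\frac1{\mu-\nu}-\frac1{\mu-\la}=\frac{\la-\nu}{(\la-\mu)(\mu-\nu)} .
\]
This produces each term of $W_{k+1}$ exactly once.
\end{proof}

We record two formulas for later use. By \eqref{eqS},
\beq\label{W2}
W_2(\la,\mu)=\frac{\tr S(\la)S(\mu)}{(\la-\mu)^2},\qquad
B=\frac{(\la-u_1)(\mu-u_2)+(\la-u_2)(\mu-u_1)}{4\,y(\la)\,y(\mu)\,(\la-\mu)^2},
\eeq
and differentiation gives
\beq\label{rauch}
\p_iB=\frac{u_i-u_l}2\;\p_i\frac1{y(\la)}\;\p_i\frac1{y(\mu)} .
\eeq

\begin{proof}[Proof of Proposition~\ref{propsym}]
By \eqref{defnabla} and \eqref{ids}, $\nabla u_i=2c_i\,\p_i(y^{-1})\,u_{i,1}+O(\e)$, which gives \eqref{disp}. Since $W_4$ is symmetric, \eqref{recW} gives $[\nabla(\la_3),\nabla(\la_4)]W_2=0$. Pairing in $\la_3,\la_4$, we get $[D_\phi,D_\psi]W_2=0$. So the lowest $\e$-coefficient $Y$ of this commutator satisfies $\sum_iY(u_i)\,\p_iB=0$, and $Y=0$ by \eqref{rauch}. Thus the $D_\phi$ commute.

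Expand at $\la=\infty$ with $y\sim\la$. The coefficient of $\la^{-2}$ in $1/y$ is $\phi_*$, so $\langle\phi_*,\cdot\,\rangle$ extracts the coefficient of $\la^{-2}$. From \eqref{ab},
\beq\label{expinf}
a=\tfrac12+Q\la^{-1}+\cdots,\qquad b=\la^{-1}+(Q+Q^--P^-)\la^{-2}+\cdots .
\eeq
Hence $D_{\phi_*}=\DAL$.

Let $D^0=\DAL|_{\e=0}$, so that $D^0u_i=c_iu_{i,1}$. We show that every admissible derivation $Y$ of $\B$ commuting with $D^0$ equals $D_\phi|_{\e=0}$ for some $\phi$. The classification then follows by subtracting leading terms one at a time. We may assume that $Y\neq0$ and that the $Y_i=Y(u_i)$ are homogeneous of some degree $m$. With $T_i=D^0-c_i\p$, commutativity reads
\beq\label{lin}
T_iY_i=u_{i,1}\,(Y_1\,\p_1c_i+Y_2\,\p_2c_i),\qquad i=1,2 .
\eeq

The \emph{order} of $F\in\B$ is the largest $N$ such that $F$ depends on $u_{1,N}$ or $u_{2,N}$. We have $T_iu_{j,n}=(c_j-c_i)u_{j,n+1}+(\text{terms of order}\leq n)$. Therefore, if $N\geq1$ and both $F$ and $T_iF$ have order at most $N$, then
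\beq\label{top}
\frac{\p F}{\p u_{l,N}}=0,\qquad
\frac{\p (T_iF)}{\p u_{i,N}}=\bigl(T_i+N\,\p(c_i)+u_{i,1}\,\p_ic_i\bigr)\frac{\p F}{\p u_{i,N}} .
\eeq

We claim that no homogeneous $F\neq0$ satisfies an equation
\beq\label{noF}
\bigl(T_i+n\,u_{i,1}\,\p_ic_i+\beta\,u_{l,1}\bigr)F=0
\eeq
with $n>0$ and $\beta$ a function on $M$. If $F$ has order $N\geq2$, then by \eqref{top} the nonzero element $\p F/\p u_{i,N}$ satisfies such an equation with $n+N+1$ in place of $n$. By induction on the degree we may thus assume that $F$ has order at most one. Then $F=f\,u_{i,1}^d$ by \eqref{top}, with $f$ a function on $M$. The coefficient of $u_{i,1}^{d+1}$ in \eqref{noF} is $(d+n)f\,\p_ic_i\neq0$, which proves the claim.

Let $N$ be the larger of the orders of $Y_1,Y_2$, attained by $Y_i$. If $N\geq1$, then \eqref{lin} shows that \eqref{top} applies to each $Y_j$ with the operator $T_j$. For $N\geq2$ it follows that $F=\p Y_i/\p u_{i,N}$ is nonzero and satisfies $(T_i+N\p(c_i))F=0$, contrary to the claim. If $m=0$, the coefficient of $u_{j,1}$ in \eqref{lin} gives $Y(c_j)=0$ for both $j$, so $Y=0$.

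Hence $N=1$ and $Y_j=\beta_ju_{j,1}^m$, with functions $\beta_j$ on $M$. The coefficient of $u_{i,1}^{m+1}$ in \eqref{lin} gives $(m-1)\beta_i\,\p_ic_i=0$, so $m=1$. What remains of \eqref{lin} is Tsarev's condition \cite{Ts}
\[
(c_l-c_i)\,\p_l\beta_i=(\beta_l-\beta_i)\,\p_lc_i,\qquad i=1,2 .
\]
Put $\beta_i=2c_ip_i$. By \eqref{ids}, the condition becomes $\p_2p_1=\p_1p_2=(p_1-p_2)/(2(u_1-u_2))$. So $p_i=\p_i\phi$ for a unique $\phi\in\E$, as required.

Finally, call a symmetry $D$ \emph{graded} if the coefficient of $\e^m$ in $Du_i$ has degree $m+1$ for all $m$. Each $D_\phi$ is graded. So, by the classification, a graded symmetry equals the $D_\phi$ with the same limit at $\e=0$. By \eqref{ids} this gives $\p=D_{\log Q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLax}]
Put $\bar S=S-S|_{\e=0}$. The terms of order $\e^0$ in $V^\circ$ cancel, and
\[
V^\circ=\frac{y(\mu)\bar S(\mu)-y(\la)\bar S(\la)}{(\mu-\la)\,y(\mu)}+\Bigl(b(\mu)-\frac1{y(\mu)}\Bigr)\begin{pmatrix}0&0\\-1&1\end{pmatrix}.
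\]
Since $\bar S(\mu)=O(\mu^{-1})$, the entries lie in $\HH[[\e]]$. Next, $\p_iK=-\frac{y(\la)}{\la-u_i}\,\p_i\frac1{y(\mu)}$. So the equations for $K_\phi$ say that $dK_\phi=\langle\phi,dK\rangle$, and the right-hand side is a closed form on $M$. Choose a representative of $\phi$, and extend the pairing by $1/y(\mu)\mapsto\phi$ and $K\mapsto K_\phi$. The extension still commutes with $\p$. Applying it to the first equation of \eqref{zc} gives the result.
\end{proof}

\section{From the global resolvent to tau-functions}\label{sec3}

We shall need the series
\beq\label{defh}
h=\sum_{m\geq0}\e^mh_m:=\tr(U^{-1}U'S)=\frac{a-Pb^+}{\la}=\Lambda\Bigl(b-\frac a\la\Bigr).
\eeq
Here $h_0=(\la-P)/(2\la y)$, while $\p h_0$ and the $h_m$ with $m\geq1$ lie in $\HH$. By \eqref{defnabla},
\beq\label{nablaQP}
\e\nabla(\la)\log(Q/P)=(1-\Lambda^{-1})\,h(\la).
\eeq

\begin{proof}[Proof of Theorem~\ref{main}]
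For $m\geq1$, consider the coefficient of $\e^m$ in $y(\la)y(\mu)\tr S(\la)S(\mu)$. It is a symmetric element of $\B[\la,\mu,\Delta(\la)^{-1},\Delta(\mu)^{-1}]$. It vanishes at $\la=\mu$ because $\tr S^2=\frac12$, so it is divisible by $(\la-\mu)^2$. Since $S$ is bounded at infinity, \eqref{W2} gives $W_2-B\in\HH^{\otimes2}[[\e]]$. By \eqref{rauch} and \eqref{recW}, it follows that $W_k\in\HH^{\otimes k}[[\e]]$ for $k\geq3$.

By \eqref{rauch}, the one-form in \eqref{two} is $\langle\phi\otimes\psi,dB\rangle$, so it is closed. Let $\Omega^{[0]}_{\phi,\psi}$ be its primitive vanishing at the centre of $M$, and define $\Omega_{\phi,\psi}$ by \eqref{two}. Then
\beq\label{DOm}
D\,\Omega_{\phi,\psi}=\langle\phi\otimes\psi,DW_2\rangle
\eeq
for every admissible $D$. Together with \eqref{recW}, this gives \eqref{mainid} by induction on $k$. The case $k=3$ shows that $D_\chi\Omega_{\phi,\psi}$ is symmetric.

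To check the normalization, write
\[
W_2=\frac1{2(\la-\mu)^2}+\det\frac{S(\la)-S(\mu)}{\la-\mu}.
\]
By \eqref{expinf}, the coefficient of $\la^{-2}\mu^{-2}$ in the determinant is
\[
\det\begin{pmatrix}Q&-Q\\ Q+Q^--P^-&-Q\end{pmatrix}=Q(Q^--P^-).
\]
So \eqref{DOm} with $D=\p$ shows that $\Omega_{\phi_*,\phi_*}-Q(Q^--P^-)$ is constant. Thus $\Omega$ is a tau-structure.

The kernel of $\DAL$ on $\B[[\e]]$ is $\CC[[\e]]$. Indeed, if a nonconstant $F\in\B$ has order $N$, the coefficient of $u_{i,N+1}$ in $D^0F$ is $c_i\,\p F/\p u_{i,N}$. Let $\delta$ be the difference of two tau-structures. Then $\DAL\delta_{\phi,\phi_*}=D_\phi\delta_{\phi_*,\phi_*}=0$, so $\delta_{\phi,\phi_*}$ is constant. Next $\DAL\delta_{\phi,\psi}=D_\psi\delta_{\phi,\phi_*}=0$, so $\delta_{\phi,\psi}$ is constant. This proves uniqueness.

Finally, \eqref{zc} gives $\e\nabla(\mu)(U^{-1}U')=[V,U^{-1}U']+U^{-1}(V')^+U-V'$. Therefore
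\[
\e\nabla(\mu)h(\la)=(\Lambda-1)\tr(V'S)=(\Lambda-1)W_2(\la,\mu).
\]
With \eqref{nablaQP}, this gives $(\Lambda-2+\Lambda^{-1})W_2=\e^2\nabla(\mu)\nabla(\la)\log(Q/P)$. Pairing with $\phi\otimes\psi$ and using \eqref{DOm} yields \eqref{QP}.
\end{proof}

We now compare with the known flows. On the curve $y^2=\Delta$, let $\infty_\pm$ be the points where $y\sim\pm\la$, and let $0_\pm$ be the points $(\la,y)=(0,\pm P)$. The Lax matrix of \cite{CY} is
\[
\begin{pmatrix}\la&r_n\\ \la q_n&1\end{pmatrix}=\Gamma^+U\,\Gamma^{-1},\qquad
\Gamma=\begin{pmatrix}1&0\\ 1/r_{n-1}&-Q/(Pr_{n-1})\end{pmatrix}.
\]
Starting from $a=\frac12$, equations \eqref{ab} can be solved recursively in powers of $\la^{-1}$ or of $\la$. The coefficients are polynomials in the shifts of $P^{\pm1}$ and $Q$, and such polynomials embed in $\B[[\e]]$. By the uniqueness argument for Lemma~\ref{lemS}, these two solutions are the expansions of $(a,b)$ at $\infty_+$ and $0_+$. The corresponding matrices $\Gamma R\Gamma^{-1}$ satisfy the conditions that define $R_+$ and $R_-$ in \cite[Lemma~1]{CY}. Substituting them in the formulas of \cite[Section~2]{CY} for $\nabla_\pm(q_n)$ and $\nabla_\pm(r_n)$ shows that $\nabla_\pm$ are the expansions of $\pm\e\nabla$.

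Let $\phi^{\pm}_p$ be the coefficient of $\la^{\mp p-1}$ in the expansion of $\pm1/y$ at $\infty_+$ and $0_+$, respectively. Then $\langle\phi^{\pm}_p,f\rangle$ is the same coefficient of $\pm f$. So the flows of \cite{CY} are $\e D_{\phi^{\pm}_p}$, and for them \eqref{mainid} is exactly \cite[Theorem~1]{CY}.

The flows $\p/\p t^{\beta,p}$ of \cite{LWZ} are graded symmetries. Hence they are the $D_\phi$ with $\phi=\p\theta_{\beta,p+1}/\p v^1$, in the notation of that paper, where $v^1=Q-P$ and $v^2=\log Q$. For instance, their logarithmic flow $\p/\p t^{1,0}$ has $\phi=\log(Q(Q-P))$. Their tau-function satisfies $\e(\Lambda-1)\DAL\log\tau=Q-P$. Since $\e\DAL(Q-P)=(\Lambda-1)\bigl(Q(Q^--P^-)\bigr)$, their tau-structure satisfies Definition~\ref{deftau}. So Theorem~\ref{main} computes the correlation functions of the whole extended hierarchy, and Proposition~\ref{propLax} supplies $2\times2$ Lax pairs for its logarithmic flows.

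One more identity will be needed. For $f\in\HH$, the form $f\,d\la$ is odd under $y\mapsto-y$ and has poles only at the ramification points. It therefore has no residues, and it has a unique odd rational primitive.

\begin{lemma}\label{lemperiod}
We have $\displaystyle\int_{\infty_+}^{0_-}(h-h_0)\,d\la=\Bigl(\frac{\e\p}{1-\Lambda^{-1}}-1\Bigr)\log\frac QP$.
\end{lemma}

\begin{proof}
A primitive of $\p_i(y^{-1})\,d\la$ is $y/((u_l-u_i)(\la-u_i))$. So the integral of this form from $\infty_+$ to $0_-$ is $1/(2c_i)=\p_i\log Q$. Differentiating in $u_i$, we see that $\int_{\infty_+}^{0_-}f\,d\la=\langle\log Q,f\rangle$ for all $f\in\HH$.

Now pair \eqref{nablaQP} with $\log Q$ and use $D_{\log Q}=\p$. The terms of order $\e$ give $\langle\log Q,\p h_0\rangle=\p\log(Q/P)$. Hence
\[
\e\p\log(Q/P)=(1-\Lambda^{-1})\bigl(\log(Q/P)+\langle\log Q,h-h_0\rangle\bigr).
\]
This is the assertion up to a constant, and the constant vanishes because $h_m$ has degree $m$.
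\end{proof}

\section{Generating series for the invariants of the resolved conifold}\label{sec4}

To prove Theorem~\ref{thmGW}, we compare the $W_k$ at the initial data \eqref{init} with the generating series of the ancestor invariants of $\X$. We show that both solve the same loop equations, and that these equations have only one solution.

The invariants of $\X$ are those of $\PP^1$, twisted by the equivariant Euler class of the virtual bundle $-R\pi_*f^*(\mathcal O(-1)\oplus\mathcal O(-1))$. \emph{In this section all genus $g$ invariants are multiplied by $(-1)^{g-1}$.} They then form a cohomological field theory (CohFT) on $\mathsf V=\CC1\oplus\CC\omega$ with metric $\eta(\gamma,\delta)=\int_{\PP^1}\gamma\delta$. We write $\lla\cdots\rra_g$ for descendant correlators at the point $x1+t\omega$, and put $\kappa=e^t$. By the Aspinwall--Morrison formula (see \cite[Section~2.2]{Brini}), the quantum product is given by $\omega\star\omega=\kappa/(\kappa-1)$.

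Use $(x,t)$ as coordinates on $M$ through
\beq\label{unsh}
P=-e^x,\qquad Q=\kappa P,
\eeq
and identify $\p_x,\p_t$ with $1,\omega$. By \eqref{ids} and $(u_i-P)^2=4u_i(Q-P)$, the idempotents of $\star$ are
\beq\label{idem}
\pi_i=u_i\p_i=\frac12+\frac{u_i-P}{2(u_i+P)}\,\omega,\qquad\text{and}\qquad 4c_i^2\,\eta(\pi_i,\pi_i)=\frac{u_i(u_i-u_l)}2 .
\eeq
A $\mathsf V$-valued function $\vartheta$ satisfies $\p_t\vartheta=\omega\star\p_x\vartheta$ if and only if each $\p_i\vartheta$ is proportional to $\pi_i$. Equivalently,
\beq\label{vth}
u_i\,\p_i\vartheta=2c_i\,\p_i\phi\;\pi_i,\qquad \phi:=\eta(\vartheta,1+\omega).
\eeq
In that case the form $\sum_i(c_i/u_i)\,\p_i\phi\,du_i$ is closed, and this is equation \eqref{EPD}.

We use two kinds of solutions. First, by \eqref{ids}, the function
\[
\theta(\la):=\frac{(\la+P)\,1+(\la-P)\,\omega}{2\la y}
\]
satisfies \eqref{vth} with $\phi=1/y$. Equations \eqref{rauch} and \eqref{idem} then give
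\beq\label{dB}
\p_xB(\la,\mu)=\eta\bigl(\p_x\theta(\la),\p_x\theta(\mu)\bigr).
\eeq
Second, define $\vartheta_{\gamma,p}$ for $p\geq0$ by $\eta(\vartheta_{\gamma,p},\delta)=\lla\tau_p(\gamma)\tau_0(\delta)\rra_0$. Put $\vartheta_{\gamma,-1}=\gamma$, and $\vartheta_{\gamma,p}=0$ for $p<-1$. The genus zero topological recursion relations give
\beq\label{trr}
\p_x\vartheta_{\gamma,p}=\vartheta_{\gamma,p-1},\qquad \p_t\vartheta_{\gamma,p}=\omega\star\vartheta_{\gamma,p-1}.
\eeq
So these series converge for $|\kappa|<1$, and they satisfy \eqref{vth} with $\phi=\phi_{\gamma,p}$. Hence $\phi_{\gamma,p}\in\E$, $\phi_{1,0}=x+t$, and
\beq\label{pairtheta}
\langle\phi_{\gamma,p},\p_x^{\,j+1}\theta\rangle=\vartheta_{\gamma,p-j-1},\qquad j\geq0 .
\eeq

From now on, elements of $\B$ are evaluated on the functions \eqref{unsh} of $x$, so that $\p$ becomes $\p_x$. Evaluation on \eqref{init} is obtained by further applying $\Lambda^{1/2}$. The coefficients of elements of $\HH$ are now Laurent polynomials in $e^x$ over the field $\KK$ of Puiseux series in $\kappa$.

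\begin{lemma}\label{lemexpl}
Put $\xi=\log\la-x$, $\sigma_j=2\sinh\frac{\xi-j\e}2$, $[n]=2\sinh\frac{n\e}2$, and
\[
n_d=\frac{[d+1][d+2]\cdots[2d]}{[1][2]\cdots[d]},\qquad m_d=\frac{n_d}{2\cosh(d\e/2)} .
\]
On the branch $y=\la+P+O(\kappa)$, we have
\begin{gather}
a=\sum_{d\geq0}\frac{(-\kappa e^{\e/2})^d\,m_d}{\prod_{j=-d}^{d-1}\sigma_j},\qquad
b^+=e^{-x-\xi/2}\sum_{d\geq0}\frac{(-\kappa e^{\e/2})^d\,n_d}{\prod_{j=-d}^{d}\sigma_j},\label{explab}\\
\la h=2\cosh\frac\xi2\;\sum_{d\geq0}\frac{(-\kappa)^d\,m_d}{\prod_{j=-d}^{d}\sigma_j}.\label{explh}
\end{gather}
\end{lemma}

\begin{proof}
Put $f=e^{x+\xi/2}b^+$ and $\tilde\kappa=-\kappa e^{\e/2}$. Then \eqref{ab} reads $a+a^+=\sigma_0f$ and $a^2=\frac14+\tilde\kappa ff^-$. With $\bar\sigma=2\cosh(\xi/2)$, we have
\[
\sigma_{-d}+\sigma_d=2\cosh(d\e/2)\,\sigma_0,\quad \sigma_{-d}-\sigma_d=[d]\,\bar\sigma,\quad
\sigma_{-d}\sigma_{1-d}-\sigma_d\sigma_{d-1}=[2d-1]\,\sigma_0\bar\sigma,
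\]
and $[d]\,m_d=[2d-1]\,n_{d-1}$ for $d\geq1$. So the series \eqref{explab} satisfy $a+a^+=\sigma_0f$ and $\sigma_0(a^+-a)=\tilde\kappa(f^+-f^-)$. It follows that $a^2-\tilde\kappa ff^-$ is $\Lambda$-invariant, hence independent of $\xi$. Letting $\xi\to\infty$ shows that it equals $\frac14$. At $\e=0$ the series reduce to $a_0,b_0$, and the recursion in the proof of Lemma~\ref{lemS} has only one solution. This proves \eqref{explab}. Formula \eqref{explh} follows from $\la h=a+e^{-\xi/2}f$.
\end{proof}

We now state the loop equations. Near $\la=u_i$ put $s=\log(\la/u_i)$, so that $\p_xs=-1$. Elements of $\mathcal M$ expand in odd powers of $\sqrt s$, and $\p_x$ is bijective on such Laurent series. We call a series \emph{regular} if it is a power series in $s$.

\begin{defi}\label{defloop}
A sequence $w_k(\la_1,\dots,\la_k)$, $k\geq1$, \emph{solves the loop equations} if the following hold.
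\begin{itemize}
\item[(i)] $w_k-\delta_{k,1}\,\e^{-1}\p_x^{-1}h_0-\delta_{k,2}\,B\in\HH^{\otimes k}[[\e]]$, where $\p_x^{-1}h_0$ is defined near each $u_i$.
\item[(ii)] For $n\geq0$ and $N=\{1,\dots,n\}$, the series
\[
L_n:=w_{n+2}(\la,\la,\la_N)+\sum_{N_1\sqcup N_2=N}w_{|N_1|+1}(\la,\la_{N_1})\,w_{|N_2|+1}(\la,\la_{N_2})
\]
is regular at $\la=u_1$ and at $\la=u_2$. Here $w_2(\la,\la)$ means the value of $w_2(\la,\mu)-\frac1{2(\la-\mu)^2}$ at $\mu=\la$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lemuniq}
The loop equations have at most one solution.
\end{lemma}

\begin{proof}
Suppose that two solutions agree below order $\e^m$, where $m\geq0$. Let $f_k\in\HH^{\otimes k}$ be the difference of their coefficients of $\e^m$. The coefficient of $\e^{m-1}$ in $L_{k-1}$ shows that $f_k\,\p_x^{-1}h_0$ is regular in the first variable. Since $u_i\neq P$, the series $\p_x^{-1}h_0$ has exact order $s^{1/2}$. So $f_k=O(s^{-1/2})$ at both points. Every nonzero element of $\HH$ has a stronger singularity at one of them, hence $f_k=0$.
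\end{proof}

On the AL side, we complete the sequence $W_k$ by $W_1:=(\Lambda-1)^{-1}h$, defined near each $u_i$.

\begin{lemma}\label{lemAL}
The sequence $\Lambda^{1/2}W_k$, $k\geq1$, solves the loop equations.
\end{lemma}

\begin{proof}
\emph{Condition} (i). For $k\geq2$ it follows from Theorem~\ref{main} and \eqref{rauch}. For $k=1$,
\[
\Lambda^{1/2}W_1=\frac{\e\p_x}{2\sinh(\e\p_x/2)}\,(\e\p_x)^{-1}h .
\]
The first factor is $1+O(\e^2\p_x^2)$, and $\p_xh_0\in\HH$. So it suffices to show that $\p_x^{-1}h_m\in\HH$ for $m\geq1$. Let $\Xi$ be the odd primitive of $h_m\,d\la$. It depends on $x$ only through $\la e^{-x}$ and $ye^{-x}$, so $\p_x^{-1}h_m=-\Xi/\la$. We must show that $\Xi$ vanishes at $0_\pm$ and $\infty_\pm$.

The involution $\jmath(\la,y)=(P^2/\la,\,Py/\la)$ commutes with $y\mapsto-y$. It preserves the branch used in Lemma~\ref{lemexpl} and acts there by $\xi\mapsto-\xi$. By \eqref{explh} it preserves $h_m\,d\la$, and hence $\Xi$. Thus $\Xi(\infty_+)=\Xi(0_+)=-\Xi(0_-)$. On the other hand, $Q/P$ is independent of $x$, so Lemma~\ref{lemperiod} gives $\Xi(\infty_+)=\Xi(0_-)$. Therefore all four values vanish.

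\emph{Condition} (ii). Since $\Lambda^{1/2}$ preserves products and regularity, we may work with the $W_k$. Put
\[
A=\sum_{m\geq-1}\e^mA_m:=2W_1S+[S',S].
\]
The $A_m$ are Laurent series in $s$, and $A$ is the unique traceless matrix with $[A,S]=S'$ and $\tr(AS)=W_1$. Using this characterization, $S^+=USU^{-1}$ and $W_1^+=W_1+h$, we obtain
\beq\label{eqA}
A^+=UAU^{-1}+U'U^{-1}-\frac{I}{2\la}.
\eeq

We claim that $A$ is regular. Otherwise, let $A_m$ be its first singular coefficient. Let $U_0$ be the traceless part of $U$, and write $A_m=fU_0+C$ with $C_{12}=0$. The coefficient of $\e^m$ in \eqref{eqA} shows that $[C,U_0]$ is regular. Its first row is $(QC_{21},-2QC_{11})$, so $C$ is regular. Thus $f$ has a pole, of some order $r\geq1$. Now multiply the coefficient of $\e^{m+1}$ in \eqref{eqA} by $U_0$ and take the trace. The terms with $A_{m+1}$ cancel, so $\tr(U_0\,\p_xA_m)$ is regular. Since $\tr U_0^2=y^2/2$, this means that $y\,\p_x(yf)$ is regular. But $yf$ has order $s^{1/2-r}$, so $y\,\p_x(yf)$ has a pole of order $r$. This contradiction proves the claim.

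The rest follows the argument of \cite{BE}. From $SS'+S'S=0$ we get
\[
L_0=W_1^2-\tfrac12\tr (S')^2=\tfrac12\tr A^2 .
\]
This identity holds for any pair of traceless matrix functions with $S^2=\frac14I$ and $S'=[A,S]$, if $W_1=\tr(AS)$ and the other $W_k$ are given by \eqref{defW}. These relations are preserved by the infinitesimal gauge transformation
\[
\delta_\mu S=[Y,S],\qquad \delta_\mu A=[Y,A]+Y',\qquad Y(\la)=\frac{S(\mu)}{\mu-\la}.
\]
We have $\delta_\mu W_1=\tr(Y'S)=W_2$, and $\delta_\mu W_k=W_{k+1}$ for $k\geq2$ by the proof of \eqref{recW}. Hence $L_n=\delta_{\la_n}\cdots\delta_{\la_1}\frac12\tr A^2$. This is a polynomial in the entries of $A(\la),S(\la_1),\dots,S(\la_n)$ and in the inverse differences of $\la,\la_1,\dots,\la_n$. So it is regular at $\la=u_i$.
\end{proof}

On the geometric side, let $\langle\cdots\rangle_g$ denote ancestor correlators at $x1+t\omega$, with ancestor classes $\bar\psi$. Put $\Theta(\la)=\sum_{j\geq0}\p_x^{\,j+1}\theta(\la)\,\bar\psi^j$ and
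\[
W^\X_k:=\delta_{k,1}\,\e^{-1}\p_x^{-1}h_0+\delta_{k,2}\,B+\sum_{g:\ 2g-2+k>0}\e^{2g-2+k}\,\bigl\langle\Theta(\la_1),\dots,\Theta(\la_k)\bigr\rangle_g .
\]
The next lemma is a form of the mirror theorem of \cite{XYZ}. We include a proof in our normalization.

\begin{lemma}\label{lemGW}
The sequence $W_k^\X$, $k\geq1$, solves the loop equations.
\end{lemma}

\begin{proof}
Condition (i) is clear. For (ii) we use two known facts, applied over $\KK$, where the CohFT is semisimple. Put $e_i=\pi_i/\sqrt{\eta(\pi_i,\pi_i)}$.

(a) (Givental \cite{Gi}, Teleman \cite{Te}.) There is a unique $G(z)\in I+z\,{\rm End}(\mathsf V\otimes\KK)[[z]]$ with $G^*(-z)G(z)=I$ whose action on the topological part of the CohFT gives the CohFT. The vectors $g_i(z)=\sum_jg_{i,j}z^j:=G(z)e_i$ satisfy
\beq\label{qde}
(z\,\p_t+\p_t\log u_i)\,g_i=\omega\star g_i .
\eeq

(b) (\cite{Mi}; equivalently \cite{DOSS}.) Let $\mathcal A$ be the total ancestor potential, as a function of $\sum_j\mathsf t_j\bar\psi^j$, and put $\mathsf q_j=\mathsf t_j-\delta_{j,1}1$. Let $\Pi_i(s)=\sum_jg_{i,j}\,\p_x^{-j}(2s)^{-1/2}$ and $J=J_++J_-$, where
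\[
J_+=\e\sum_{j\geq0}(\p_x^{\,j+1}\Pi_i)\cdot\frac{\p}{\p\mathsf t_j},\qquad
J_-=\e^{-1}\sum_{j\geq0}(-1)^j\,\eta(\p_x^{-j}\Pi_i,\mathsf q_j).
\]
Then
\beq\label{vir}
\lim_{\tilde s\to s}\Bigl(J(\tilde s)J(s)-\frac1{2(s-\tilde s)^2}\Bigr)\mathcal A\quad\text{is regular.}
\eeq
The product is defined by normal ordering, with $[J_+(\tilde s),J_-(s)]$ summed for $|s|<|\tilde s|$. For $G=I$, \eqref{vir} is the set of Virasoro constraints of the Witten--Kontsevich tau-function. The quantization of $G$ conjugates that case into the general one.

\emph{Step 1: up to sign, $\Pi_i$ is the expansion of $\la\theta$ at $u_i$.} Write this expansion as $\sum_j\tilde g_{i,j}\,\p_x^{-j}(2s)^{-1/2}$, and put $\tilde g_i(z)=\sum_j\tilde g_{i,j}z^j$. By \eqref{idem}, $\tilde g_{i,0}=e_i$ for a suitable choice of sign. Define $\tilde G(z)$ by $\tilde G(z)e_i=\tilde g_i(z)$. Since $\p_t\theta=\omega\star\p_x\theta$, the series $\tilde g_i$ solves \eqref{qde}. Expanding it in the basis $g_1,g_2$, we find $\tilde g_i=\rho_i(z)\,g_i$ with $\rho_i\in1+z\,\CC[[z]]$. Three symmetries now force $\rho_i=1$.

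First, an automorphism of $\KK$ over $\CC((\kappa))$ with $\sqrt\kappa\mapsto-\sqrt\kappa$ exchanges $u_1,u_2$ and $\pi_1,\pi_2$. It fixes $\tilde G$ by construction, and it fixes $G$ by uniqueness. Hence $\rho_1=\rho_2$.

Second, let $\iota(1)=1$ and $\iota(\omega)=-\omega$, so that $\iota\pi_1=\pi_2$. In terms of Chern roots $x_j$, the twisting class is a product of factors $(x_j^2-1)^{\pm1}$, so it has components only in even complex degrees. The virtual dimension of $\overline{\mathcal M}_{g,k}(\PP^1,d)$ is $2g-2+2d+k$. So the CohFT class with insertions $\gamma_j$ has components only in degrees congruent to $g-1+\sum_j\deg_\CC\gamma_j$ modulo $2$. Multiplying the degree $m$ part of a CohFT by $(-1)^m$ replaces $G(z)$ by $G(-z)$, and multiplying the genus $g$ part by $(-1)^{g-1}$ leaves $G$ unchanged. By uniqueness, $\iota\,G(-z)\,\iota=G(z)$. The same identity holds for $\tilde G$, because $\jmath^*(\la\theta)=\iota(\la\theta)$, and $\jmath$ exchanges $u_1,u_2$ and changes the sign of $s$. Hence $\rho_1(z)=\rho_2(-z)$.

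Third, let both $\la$ and $\mu$ be near $u_i$, with coordinates $s$ and $\tilde s$. Put
\[
B_0=\frac{s+\tilde s}{4\sqrt{s\tilde s}\,(s-\tilde s)^2},\qquad\text{so that}\qquad \p_xB_0=\p_x(2s)^{-1/2}\;\p_x(2\tilde s)^{-1/2}.
\]
By \eqref{W2}, $\la\mu B-B_0\in(s\tilde s)^{-1/2}\,\KK[[s,\tilde s]]$. Identify $\p_x^{-j}(2s)^{-1/2}\,\p_x^{-n}(2\tilde s)^{-1/2}$ with $z^j\tilde z^n$, so that $\p_x$ acts as $z^{-1}+\tilde z^{-1}$. Then \eqref{dB} shows that $\eta(\tilde g_i(z),\tilde g_i(\tilde z))-1$ is divisible by $z+\tilde z$. Hence $\rho_i(z)\rho_i(-z)=1$.

Together these three relations give $\rho_i^2=1$, so $\rho_i=1$.

\emph{Step 2.} By Step~1, $J_+(\la)/\la$ is $\e$ times the derivative in the direction $\Theta(\la)$. Since $\eta(\theta,1)=h_0$, we have $J_-(\la)/\la=\e^{-1}\p_x^{-1}h_0$ at $\mathsf t=0$. Moreover,
\[
\frac{[J_+(\mu),J_-(\la)]}{\la\mu}=\sum_{j\geq0}(-1)^j\,\eta\bigl(\p_x^{-j}\theta(\la),\p_x^{\,j+1}\theta(\mu)\bigr)=B(\la,\mu).
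\]
Indeed, after applying $\p_x$ the sum telescopes and the last equality becomes \eqref{dB}, and $\p_x$ is injective on odd series in $\sqrt s$. Now divide \eqref{vir} by $\mathcal A$, apply $\prod_{j=1}^n\bigl(J_+(\la_j)/\la_j\bigr)$, and set $\mathsf t=0$. The result is $\la^2L_n$, up to an additive constant when $n=0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGW}]
The assertions about $\phi_{\gamma,p}$ were proved above. By Lemmas~\ref{lemuniq}, \ref{lemAL} and~\ref{lemGW},
\beq\label{equal}
\Lambda^{1/2}W_k=W_k^\X,\qquad k\geq1 .
\eeq
The components of the $\p_x^{\,j+1}\theta$ form a basis of $\HH$ wherever $PQ(Q-P)\neq0$. So \eqref{equal} shows in particular that the ancestor correlators converge for $|\kappa|<1$.

For $2g-2+k>0$, the Kontsevich--Manin formula \cite{KM,Gi} says that $\lla\tau_{p_1}(\gamma_1)\cdots\tau_{p_k}(\gamma_k)\rra_g$ is the ancestor correlator in which each $\tau_p(\gamma)$ is replaced by $\sum_{j\geq0}\vartheta_{\gamma,p-j-1}\bar\psi^j$. By \eqref{pairtheta}, this insertion is $\langle\phi_{\gamma,p},\Theta\rangle$. Hence \eqref{mainid} and \eqref{equal} show that, for $k\geq3$,
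\beq\label{taylor}
\Lambda^{1/2}\,\Omega_{\phi_{\gamma_1,p_1},\dots,\phi_{\gamma_k,p_k}}=\sum_{g\geq0}\e^{2g}\,\lla\tau_{p_1}(\gamma_1)\cdots\tau_{p_k}(\gamma_k)\rra_g .
\eeq

For $k=2$, the topological recursion relations together with \eqref{idem} and \eqref{vth} give
\[
u_i\,\p_i\lla\tau_p(\gamma)\tau_q(\delta)\rra_0=\eta(\pi_i\star\p_x\vartheta_{\gamma,p},\p_x\vartheta_{\delta,q})
=\frac{u_i(u_i-u_l)}2\,\p_i\phi_{\gamma,p}\,\p_i\phi_{\delta,q}.
\]
The $\phi_{\gamma,p}$ are linearly independent in $\E$, because $\p_x\phi_{\gamma,p}=\phi_{\gamma,p-1}$ for $p\geq1$, $\phi_{1,0}=x+t$ and $\phi_{\omega,0}=x+\log(1-\kappa)$. So we may choose the constants in \eqref{two} so that $\Omega^{[0]}$ gives these genus zero correlators. By \eqref{DOm}, $\Lambda^{1/2}\Omega_{\phi,\psi}=\Omega^{[0]}_{\phi,\psi}+\langle\phi\otimes\psi,\Lambda^{1/2}W_2-B\rangle$. Thus \eqref{taylor} holds for $k=2$ as well.

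The left-hand sides of \eqref{taylor} are the Taylor coefficients of the functions $\Omega_{\phi_{\gamma,p},\phi_{\delta,q}}$ along the solution with initial data \eqref{init}. The right-hand sides are those of $\e^2\,\p^2\log Z/\p t^{\gamma,p}\p t^{\delta,q}$. So $Z$ is a tau-function of this solution.

Finally, \eqref{QP} with $\phi=\psi=\log Q$ shows that
\[
\frac{\Lambda-2+\Lambda^{-1}}{(\e\p)^2}\,\Omega_{\log Q,\log Q}-\log\frac QP
\]
is a constant in $\B[[\e]]$. On the solution, the first term is $(\Lambda-2+\Lambda^{-1})\log Z$. At the initial point the string equation gives $\e^2\p_x^2\log Z=t=\log(Q/P)$, so the constant is zero.
\end{proof}

The proof also shows that the two fields $\e^2\,\p_x\p_{t^{\gamma,0}}\log Z$ are elements of $\B[[\e]]$ evaluated on the solution, with leading terms $\log(Q/P)$ and $\log(-P)$. This Miura transformation carries the AL symmetries $D_{\phi_{\gamma,p}}$ to the Dubrovin--Zhang hierarchy of $\X$. We also obtain explicit generating series.

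\begin{cor}
Let $W_k$ be computed from \eqref{explab} and \eqref{explh}, and let $w_{g,k}$ be the coefficient of $\e^{2g-2+k}$ in $\Lambda^{1/2}W_k$. For $2g-2+k>0$,
\[
\lla\tau_{p_1}(\gamma_1)\cdots\tau_{p_k}(\gamma_k)\rra_g=\langle\phi_{\gamma_1,p_1}\otimes\dots\otimes\phi_{\gamma_k,p_k},\,w_{g,k}\rangle .
\]
In the stationary sector, coefficient by coefficient in $\kappa$,
\[
\lla\tau_{p_1}(\omega)\cdots\tau_{p_k}(\omega)\rra_g=\operatorname*{Res}_{\la_1=e^x}\cdots\operatorname*{Res}_{\la_k=e^x}\;w_{g,k}\prod_{j=1}^k\frac{(\log\la_j)^{p_j+1}}{(p_j+1)!}\,d\la_j .
\]
\end{cor}

\begin{proof}
The first formula follows from \eqref{equal} and the Kontsevich--Manin formula, as above. For the second, consider the residues of $\theta\,(\log\la)^{p+1}d\la/(p+1)!$ for $p\geq-1$. They are power series in $\kappa$ that satisfy \eqref{trr} and reduce to $x^{p+1}\omega/(p+1)!$ at $\kappa=0$. These properties characterize the $\vartheta_{\omega,p}$. So the residue acts on $\p_x^{\,j+1}\theta$ as in \eqref{pairtheta}, and the same argument applies.
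\end{proof}

As a check, the coefficient of $\kappa$ in $\la\,\Lambda^{1/2}W_1$ is $-1/([1]\,\sigma_{-1/2}\,\sigma_{1/2})$, apart from the term of order $\e^{-1}$. The residue formula with $p=0$ then reproduces the positive genus terms of $-1/[1]^2$. With $g_s^2=-\e^2$, this is the known degree one series $(2\sin(g_s/2))^{-2}$.

\end{document}
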